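\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hp}{\hat p}
\newcommand{\tp}{\tilde p}
\newcommand{\tvd}{d_{\rm TV}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\setsp}{\triangle_{k,s}}
\newcommand{\topn}[1]{\lVert #1\rVert_{(s)}}

\title{A Short Proof of the Sample Complexity of\\ Estimating Sparse Distributions Under Local Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya, Kairouz, Liu and Sun showed that learning an $s$-sparse distribution on $k$ symbols to total variation distance $\alpha$ under $\eps$-local differential privacy takes $\Theta(s^2\log(k/s)/(\alpha^2\eps^2))$ users when $\eps=O(1)$. We give a short proof of this theorem, including a one-bit private-coin protocol that runs in nearly linear time. The upper bound comes from a two-case inequality for ordinary projection onto the simplex, and uses no covering numbers or restricted isometries. The lower bound deletes one atom from the distribution and applies Cauchy--Schwarz, and uses no packing, mutual information or Fano inequality. The same arguments show that the protocol need not know $s$, and that sequential interaction does not help.
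\end{abstract}

\section{Introduction}

Local privacy makes it expensive to learn a distribution: the number of users needed grows quadratically with the size of the domain. Often only a few symbols of a large domain actually occur, although it is not known which. The main theorem of Acharya, Kairouz, Liu and Sun~\cite{AKLS} says that the cost is then quadratic in the size of the support, and that not knowing the support costs one logarithmic factor. Its known proofs obtain the correct logarithm from the tools of high-dimensional statistics and information theory. We show that both bounds can be proved by looking at one symbol at a time.

\subsection{Notations and problem set-up}

Logarithms are natural, $[k]=\{1,\dots,k\}$, and $u_+=\max\{u,0\}$. We write $\triangle_k$ for the set of distributions on $[k]$, $\setsp$ for those with at most $s$ nonzero entries, and $e_x$ for the point mass at $x$. For $p,q\in\triangle_k$,
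\begin{equation}\label{eq:tv}
\tvd(p,q)=\max_{S\subseteq[k]}|p(S)-q(S)|=\sum_x\bigl(p(x)-q(x)\bigr)_+=\sum_x\bigl(q(x)-p(x)\bigr)_+ .
\end{equation}
For a vector $v$, let
\[
\topn{v}:=\max_{|T|\le s}\ \sum_{x\in T}|v(x)| .
\]
This is a norm, and permuting the coordinates does not change it.

\medskip\noindent\textbf{Local differential privacy (LDP).}
A channel $W$ from $[k]$ to $\{0,1\}^*$ is $\eps$-LDP when $W(y\mid x)\le e^\eps\,W(y\mid x')$ for all $x,x',y$. Each of $n$ users holds an independent sample $X_i\sim p$, passes it through an $\eps$-LDP channel $W_i$, and sends the result $Y_i$ to a server, which outputs $\hp\in\triangle_k$. In a \emph{private-coin} protocol the channels are fixed in advance. In a \emph{public-coin} protocol they may depend on a shared random seed $U$, independent of the samples. In a \emph{sequentially interactive} protocol $W_i$ may also depend on $Y_1,\dots,Y_{i-1}$. We include the server's coins in $U$, so that $\hp$ is a function of the \emph{transcript} $(U,Y_1,\dots,Y_n)$. Throughout,
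\[
\eta:=e^\eps-1,\qquad c:=\frac{e^\eps+1}{e^\eps-1}.
\]
For $\eps=O(1)$ we have $\eta=\Theta(\eps)$ and $c=\Theta(1/\eps)$.

\medskip\noindent\textbf{Sparse distribution estimation.}
A protocol \emph{succeeds on} $p$ if $\Pr(\tvd(\hp,p)\le\alpha)\ge0.9$. The sample complexity $\SC=\SC(\alpha,k,s,\eps)$ is the least $n$ for which some private-coin or public-coin protocol succeeds on every $p\in\setsp$.

\subsection{Previous results and our contribution}

Without sparsity, the sample complexity for $\eps=O(1)$ is $\Theta(k^2/(\alpha^2\eps^2))$~\cite{DJWprob,KBR,YB}. Theorem~1 of~\cite{AKLS} states that, for $\eps=O(1)$ and $s\le k/100$,
\begin{equation}\label{eq:rate}
\SC=\Theta\left(\frac{s^2\max\{\log(k/s),1\}}{\alpha^2\eps^2}\right),
\end{equation}
and that a one-bit private-coin protocol attains this in nearly linear time. We prove it in the following explicit form.

\begin{theorem}[Sparse estimation under $\eps$-LDP]\label{thm:main}
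Let $\eps>0$, $\alpha\in(0,1)$ and $2\le s\le k/100$.
\begin{enumerate}
\item[(a)] There is a private-coin protocol with one-bit messages that succeeds on all of $\setsp$ whenever
\[
n\ \ge\ \frac{64\,c^2s^2\log(60k/s)}{\alpha^2}.
\]
It uses $O((n+k)\log k)$ operations, and is given neither $s$ nor $\alpha$.
\item[(b)] Every protocol that succeeds on all of $\setsp$, even a sequentially interactive one, has
\[
n\ \ge\ \frac{s^2\log(k/s)}{32\,\alpha^2\eta^2}\qquad\text{if }\alpha\le\tfrac12 .
\]
If $\alpha>\frac12$ and $k\ge7/(1-\alpha)^4$, it has $n\ge(1-\alpha)^4s^2\log(k/s)/(2\eta^2)$.
\end{enumerate}
\end{theorem}

This gives~\eqref{eq:rate} for all $s\ge2$ and all $\alpha$ bounded away from $1$. Both conditions are implicit in~\cite{AKLS}, whose hard distributions have $s+1$ atoms and require $\alpha\le1/8$. Neither can be dropped: $\SC=0$ when $\alpha\ge1-1/k$, and for $s=1$ the sample complexity stays bounded as $\alpha\to0$. Appendix~\ref{app} treats these boundary cases.

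\medskip\noindent\textbf{The upper bound.}
The proof in~\cite{AKLS} projects onto the nonconvex set $\setsp$ with a special-purpose algorithm. Its analysis combines a net of the sparse unit vectors, a sub-Gaussian bound in every direction of the net, and a separate $\ell_2$ bound for the remainder. Xiong et al.~\cite{Xiong} noted that this protocol is defined only when $n>k$. Their protocol also works for smaller $n$, but it rests on the restricted isometry property of random matrices and on a recovery theorem from compressed sensing, which supplies a polynomial-time decoder.

We project onto $\triangle_k$, and show in a few lines that the error is at most twice the sum of the $s$ largest coordinate errors (Lemma~\ref{lem:proj}). Hoeffding's inequality for single coordinates bounds that sum. The argument covers every $n$ and keeps the nearly linear running time. It also answers a question in~\cite[Section~4]{AKLS}: projection onto $\triangle_k$ attains $\log(k/s)$, and not just $\log k$.

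\medskip\noindent\textbf{The lower bound.}
The proof in~\cite{AKLS} uses a distance-based Fano inequality, a count of Hamming balls, a chi-squared bound on mutual information, and a covariance computation for random subsets. We keep essentially the same hard distributions, and replace these four steps by a comparison of two distributions that differ in the position of one atom.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:related} records where the ingredients come from. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the lower bound.

\subsection{Related work}\label{sec:related}

The closest works are~\cite{AKLS,Xiong}, described above. The first also gives bounds under communication constraints, which are pursued in~\cite{CKO} and are not our subject. Our users report one randomized entry of a Hadamard matrix, as in~\cite{BNST,AS}. When all columns are used equally often, our protocol is the one-bit Hadamard Response of Acharya and Sun~\cite{AS}. To allow fewer users than columns we fix a random list of columns, which is the usual probabilistic construction of a small-bias set~\cite{NN,AR}.

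\medskip\noindent
Projection onto the simplex is a standard last step in LDP estimation~\cite{DJWprob,KBR,AS}. It is known in regression that sign or simplex constraints can take the place of a sparsity penalty~\cite{SH,LRS}, and that an $\ell_1$ constraint leads to the factor $\log(k/s)$ in Gaussian models~\cite{CRPW}. The use of Jensen's inequality to control the $s$ largest coordinates in Lemma~\ref{lem:top} is also known; see, e.g.,~\cite{BLT}.

\medskip\noindent
Lemma~\ref{lem:move} is a chi-squared form of the pairwise contraction bound of Duchi, Jordan and Wainwright~\cite{DJW}. Bassily and Smith~\cite{BS} obtained a $\log k$ factor by hiding a single symbol. Treating the hidden parameters one at a time is Assouad's idea, and second moments of likelihood ratios are a classical alternative to Fano's inequality; both are in~\cite[Chapter~2]{Tsybakov}. In contrast with Theorem~\ref{thm:main}(b), interaction does remove the logarithmic factor in sparse \emph{mean} estimation~\cite{ACST}.

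\section{Sparse estimation under LDP constraints}

We start with the protocol. Let $K=2^d$ satisfy $k\le K<2k$. Identify $[k]$ with a subset of the group $G=\mathbb F_2^d$, and extend $p$ to $G$ by zeros. For $a,x\in G$ let $\chi_a(x)=(-1)^{\langle a,x\rangle}$, so that $\chi_a(x)\chi_a(z)=\chi_a(x\oplus z)$. The protocol is specified by a fixed list $a_1,\dots,a_n\in G$, chosen below, which depends only on $n$ and $k$.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1: one Hadamard bit per user, followed by a shift.}
\begin{enumerate}
\item User $i$ sends $Y_i=\chi_{a_i}(X_i)$ with probability $\frac{e^\eps}{e^\eps+1}$, and $Y_i=-\chi_{a_i}(X_i)$ otherwise.
\item The server computes $\tp(x)=\frac cn\sum_{i=1}^nY_i\,\chi_{a_i}(x)$ for all $x\in G$.
\item It outputs $\hp(x)=(\tp(x)-\tau)_+$ for $x\in[k]$, with $\tau\in\RR$ chosen so that these sum to $1$.
\end{enumerate}
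\end{minipage}}
\end{center}

Each message is one bit, and it is $\eps$-LDP because the two probabilities in Step~1 have ratio $e^\eps$. The shift $\tau$ exists by continuity. Step~3 is the Euclidean projection onto $\triangle_k$, but we will use only its formula.

\subsection{Upper bound under LDP constraints}\label{sec:upper}

We need two lemmas, which are proved at the end of this subsection. The first is deterministic.

\begin{lemma}\label{lem:proj}
For all $p\in\setsp$ and $\tp\in\RR^G$, the output of Step~3 satisfies $\tvd(\hp,p)\le2\topn{\tp-p}$.
\end{lemma}

The second allows arbitrary dependence between coordinates. Let $B_s:=2s\sqrt{\log(30K/s)/n}$.

\begin{lemma}\label{lem:top}
Suppose that each coordinate of a random vector $V\in\RR^G$ is an average of $n$ independent mean-zero variables, each confined to an interval of length $2b$. Then, with probability at least $0.9$, $\topn V\le bB_s$ for all $s\in[K]$.
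\end{lemma}

\noindent\textbf{The list.}
Define $\phi(0)=0$ and $\phi(u)=\frac1n\sum_i\chi_{a_i}(u)$ for $u\ne0$. Call the list \emph{good} if $\topn\phi\le B_s$ for all $s\in[K]$. If the $a_i$ are independent and uniform, then for each $u\neq0$ the $\chi_{a_i}(u)$ are independent uniform signs. By Lemma~\ref{lem:top} with $b=1$, at least $90\%$ of all lists are good. Fix any good list. The only randomness left is in the samples and the users' own coins, so the protocol is private-coin.

\medskip\noindent\textbf{The error.}
Since $\EE[cY_i]=\sum_zp(z)\chi_{a_i}(z)$,
\[
\EE\,\tp(x)=\sum_zp(z)\cdot\frac1n\sum_{i=1}^n\chi_{a_i}(x\oplus z)=p(x)+\sum_zp(z)\,\phi(x\oplus z).
\]
So the bias $\EE\tp-p$ is a convex combination of translates of $\phi$, and $\topn{\EE\tp-p}\le\topn\phi\le B_s$. Lemma~\ref{lem:top} applies to $\tp-\EE\tp$ with $b=c$. Together with Lemma~\ref{lem:proj}, this shows that with probability at least $0.9$,
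\[
\tvd(\hp,p)\le2\topn{\tp-\EE\tp}+2\topn{\EE\tp-p}\le2(c+1)B_s\le8cs\sqrt{\frac{\log(60k/s)}{n}} .
\]
This is at most $\alpha$ for $n$ as in Theorem~\ref{thm:main}(a).

\medskip\noindent\textbf{The running time.}
Each user computes one inner product of length $d$. The server adds up the messages that share a value of $a_i$ and applies one fast Walsh--Hadamard transform, in $O(n+k\log k)$ operations. It then sorts to find $\tau=\max_{j\in[k]}(S_j-1)/j$, where $S_j$ is the sum of the $j$ largest values of $\tp$ on $[k]$. One transform and one sort also test whether a list is good. Hence a good list can be found by random trials, once and before any data are seen, in expected time $O((n+k)\log k)$.

\medskip
Theorem~\ref{thm:main}(a) now follows from the two proofs below.

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $\xi=\tp-p$ and $M=\topn\xi$. By~\eqref{eq:tv}, we may add up either the underestimates or the overestimates.

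If $\tau\le M/s$, add up the underestimates. They occur only on the support of $p$, where $p(x)-\hp(x)\le\tau-\xi(x)\le M/s+|\xi(x)|$. The support has at most $s$ symbols, so the total is at most $2M$.

If $\tau>M/s$, add up the overestimates. When $\hp(x)>p(x)$ we have $\hp(x)-p(x)=\xi(x)-\tau$, and so $\xi(x)>M/s$. By the definition of $M$, fewer than $s$ symbols satisfy this. Each contributes at most $\xi(x)$, so the total is at most $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Hoeffding's inequality~\cite{Hoeffding} states that $\Pr(|V(x)|\ge u)\le2e^{-nu^2/(2b^2)}$ for $u\ge0$. Let $g(u)=e^{nu^2/(4b^2)}$. Then $\Pr(g(V(x))\ge w)\le2/w^2$ for $w\ge1$, and so $\EE\,g(V(x))\le1+\int_1^\infty2w^{-2}\,dw=3$. By Markov's inequality, $\sum_xg(V(x))\le30K$ with probability at least $0.9$. On this event, Jensen's inequality over the $s$ coordinates of largest magnitude gives
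\[
g\bigl(\topn V/s\bigr)\le\frac1s\sum_{x\in G}g(V(x))\le\frac{30K}s
\]
for every $s\in[K]$. Taking logarithms yields $\topn V\le bB_s$.
\end{proof}

\subsection{Lower bound under LDP constraints}\label{sec:lower}

We plant light atoms at independent random positions. An accurate estimate must put mass on them. If one atom is deleted, the server has no way to find its position, and the next lemma says that deleting it changes little.

\begin{lemma}\label{lem:move}
Let $p,q\in\triangle_k$ satisfy $p-q=\delta(e_z-e_{z'})$ for some $\delta>0$ and $z,z'\in[k]$. For every sequentially interactive $\eps$-LDP protocol and every bounded function $f$ of its transcript,
\[
(\EE_pf)^2\le e^{n\eta^2\delta^2}\,\EE_qf^2 ,
\]
where the subscript is the distribution of the samples.
\end{lemma}

Fix $\gamma\in(\alpha,1]$ and an integer $r\ge1$, and let $\delta=\gamma/r$. Draw $Z_1,\dots,Z_r$ independently and uniformly from $[k-1]$, and give the users samples from
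\[
p_Z=(1-\gamma)\,e_k+\delta\sum_{j=1}^re_{Z_j}.
\]
This distribution has at most $r+1$ atoms. Suppose that the protocol succeeds on every $p_Z$. Let $A$ be the event $\hp([k-1])\le2\gamma$, and define
\[
f_j:=\mathbf 1_A\cdot\min\{\hp(Z_j),\delta\}.
\]

\noindent\textbf{Step 1: an accurate estimate finds the atoms.}
If $\tvd(\hp,p_Z)\le\alpha$, then $\hp([k-1])\le\gamma+\alpha$, so $A$ holds. Moreover,
\[
\alpha\ge\sum_{x<k}\bigl(p_Z(x)-\hp(x)\bigr)_+=\gamma-\sum_{x<k}\min\{\hp(x),p_Z(x)\}\ge\gamma-\sum_{j=1}^rf_j ,
\]
because $\min\{\hp(x),m\delta\}\le m\min\{\hp(x),\delta\}$ for a symbol $x$ drawn $m$ times. Hence $\sum_j\EE f_j\ge0.9(\gamma-\alpha)$.

\medskip\noindent\textbf{Step 2: a deleted atom cannot be found.}
Fix $j$. Let $\EE'$ refer to the experiment in which $Z$ is drawn as before, but the samples come from $p_Z-\delta e_{Z_j}+\delta e_k$. This distribution does not involve $Z_j$, so $Z_j$ is now independent of $\hp$. Therefore
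\[
\EE'f_j^2\le\delta\,\EE'\bigl[\mathbf 1_A\,\hp(Z_j)\bigr]=\delta\,\EE'\left[\mathbf 1_A\,\frac{\hp([k-1])}{k-1}\right]\le\frac{2\gamma\delta}{k-1}=\frac{2r\delta^2}{k-1}.
\]
Applying Lemma~\ref{lem:move} for each value of $Z$ and averaging,
\[
(\EE f_j)^2\le\EE\bigl[\EE[f_j\mid Z]^2\bigr]\le e^{n\eta^2\delta^2}\,\frac{2r\delta^2}{k-1}.
\]

\medskip
Taking square roots and summing over $j$, the two steps give $0.9(\gamma-\alpha)\le\gamma\sqrt{2r\,e^{n\eta^2\delta^2}/(k-1)}$. Since $k\ge100$, we have $0.405(k-1)\ge0.4k$, and so
\begin{equation}\label{eq:lower}
\exp\left(\frac{n\eta^2\gamma^2}{r^2}\right)\ \ge\ 0.4\left(1-\frac\alpha\gamma\right)^2\frac kr .
\end{equation}
For $\alpha\le1/2$, take $\gamma=2\alpha$ and $r=s-1$, so that $p_Z\in\setsp$. The right side of~\eqref{eq:lower} is at least $k/(10s)\ge\sqrt{k/s}$. As $r\ge s/2$,
\[
n\ge\frac{r^2\log(k/s)}{8\alpha^2\eta^2}\ge\frac{s^2\log(k/s)}{32\,\alpha^2\eta^2}.
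\]
This is Theorem~\ref{thm:main}(b) for $\alpha\le1/2$. The bound for $\alpha>1/2$ is another substitution into~\eqref{eq:lower}, made in Appendix~\ref{app}. Only the lemma remains.

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Condition on $U,Y_1,\dots,Y_{i-1}$, which fixes the channel $W=W_i$. Let $P$ and $Q$ be the conditional laws of $Y_i$ under $p$ and $q$. By privacy,
\[
|P(y)-Q(y)|=\delta\,|W(y\mid z)-W(y\mid z')|\le\delta\eta\min_xW(y\mid x)\le\delta\eta\,Q(y).
\]
Thus, under $Q$, the ratio $L_i=P(Y_i)/Q(Y_i)$ has mean $1$ and lies within $\delta\eta$ of $1$, so its second moment is at most $1+\eta^2\delta^2$. The likelihood ratio of the transcript is $L=L_1\cdots L_n$. Integrating out $Y_n,\dots,Y_1$ in turn gives $\EE_qL^2\le(1+\eta^2\delta^2)^n\le e^{n\eta^2\delta^2}$. By Cauchy--Schwarz, $(\EE_pf)^2=(\EE_q[Lf])^2\le\EE_qL^2\cdot\EE_qf^2$.
\end{proof}

\appendix
\section{Boundary cases of Theorem~\ref{thm:main}}\label{app}

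\noindent\textbf{The case $\alpha>1/2$.}
Let $\beta=1-\alpha$, and use~\eqref{eq:lower} with $\gamma=1$ and $r=\lceil\beta^2s\rceil\le s-1$. Its right side is $0.4\beta^2k/r$. If $r\ge2$, then $r\le2\beta^2s$, so this is at least $k/(5s)$. If $r=1$, it is at least $\sqrt k$, because $k\ge7/\beta^4$. In both cases it is at least $\sqrt{k/s}$. Since $r\ge\beta^2s$, we get $n\ge\beta^4s^2\log(k/s)/(2\eta^2)$, which completes the proof of Theorem~\ref{thm:main}(b).

Some condition relating $k$ and $\alpha$ is necessary. The uniform distribution is within distance $1-1/k$ of every $p\in\triangle_k$, so no users are needed when $\alpha\ge1-1/k$.

\medskip\noindent\textbf{The case $s=1$.}
Here $\SC=\Theta(\log k/\eps^2)$ for all $\alpha\le1/2$, $k\ge100$ and $\eps=O(1)$. Indeed, the proof in Section~\ref{sec:upper} is valid for every $1\le s\le k$. If we run Algorithm~1 to accuracy $1/3$, the largest entry of $\hp$ identifies the point mass exactly. Conversely, for $\gamma=r=1$ every $p_Z$ is a point mass, and~\eqref{eq:lower} gives $e^{n\eta^2}\ge k/10\ge\sqrt k$.

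\medskip\noindent\textbf{The case $s>k/100$.}
This range is excluded in~\cite{AKLS}, but~\eqref{eq:rate} extends to it for $k\ge200$. The upper bound is unchanged. The lower bound follows from the one for sparsity $\lfloor k/100\rfloor$, since $\SC$ is nondecreasing in $s$.

\end{document}
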